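\documentclass[12pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\cu}{\square}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Subadditivity without regularity]{Subadditivity without regularity in elliptic homogenization}
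\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Armstrong, Kuusi and Mourrat: for a linear elliptic equation whose coefficients have a finite range of dependence, the Dirichlet and Neumann cell energies in a cube of side $R$ lie within $O(R^{-1+\varepsilon})$ of their limits, with Gaussian tails. The proof needs neither a regularity theory for the heterogeneous equation nor any earlier homogenization result. We compare the minimizers in a cube with the function obtained by gluing the Dirichlet minimizers of its subcubes. A duality argument then shows that the gap between the two energies is bounded by a boundary layer term, a small multiple of the gap on a smaller scale, and the square of the error on that scale.
\end{abstract}

\keywords{stochastic homogenization, subadditivity, rate of convergence}
\subjclass[2020]{35B27, 35B45}

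\maketitle

\section{Introduction}

This paper contains a new proof of the main theorem of Armstrong, Kuusi and Mourrat~\cite{AKM}, which gives the nearly optimal rate of convergence of the subadditive quantities in elliptic homogenization. We obtain the same exponents, the same stochastic integrability and the same dependence of the constants. The only estimates we use for the heterogeneous equation are the energy estimate and Caccioppoli's inequality.

\subsection{Motivation and informal summary of the proof}
The equation under study is
\begin{equation}\label{e.pde}
-\nabla\cdot(\a(x)\nabla u)=0,
\end{equation}
where $\a$ is a symmetric, uniformly elliptic random field. Dal Maso and Modica~\cite{DM} derived qualitative homogenization from the subadditivity of the energy of the Dirichlet problem with affine data. Armstrong and Smart~\cite{AS} paired this energy with a dual Neumann energy. They showed that the gap between the two decays like a small power of the side length $R$ of the cube, and deduced a large-scale Lipschitz estimate.

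\smallskip

The rate was raised to $R^{-1+\varepsilon}$ in~\cite{AKM}, where it is also explained why boundary layers rule out, in general, a rate faster than $R^{-1}$. That proof takes two theorems of~\cite{AS} as input. It develops a mesoscopic $C^{k,1}$ theory, approximates minimizers by polynomials of high degree in order to improve the exponent in small increments, and ends with a separate induction for the exponential moments. Large-scale regularity also underlies the optimal corrector estimates of~\cite{AKM2,AKMbook} and of Gloria and Otto~\cite{GO}. The most streamlined treatment of the rate in cubes that we know of is that of Armstrong and Kuusi~\cite[Section~6.2]{AKbook}. It too has three stages: a small algebraic rate, then regularity, then a better rate. In the recent work on high contrast~\cite{AKHC,AKL}, the focus is on the scale at which an algebraic rate sets in, rather than on its exponent.

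\smallskip

Here we go directly to the exponent $1-\varepsilon$. Split a cube into subcubes, and suppose that the energies of the subcubes are within $\delta$ of their limits. Glue the Dirichlet minimizers of the subcubes into one function, and subtract it from either minimizer of the large cube. The difference $\phi$ has a gradient of size $\delta^{1/2}$, by the energy estimate. It also solves~\eqref{e.pde} in each subcube. For any solution in a subcube, the mean of $(\a-\ahom)\nabla\phi$ is smaller than $\nabla\phi$ by another factor of $\delta^{1/2}$, where $\ahom$ is the homogenized matrix. Thus $\phi$ solves the homogenized equation up to a field whose local averages have size $\delta$. This field contributes only $\delta^2$ to the gap in the large cube, so that once $\delta$ is small the boundary layer determines the rate.

\smallskip

Most of the ingredients are known. The identities of Section~\ref{s.J} come from~\cite{AS,AKM}, as does the use of two subadditive quantities to control fluctuations from both sides. The bound~\eqref{e.cg} on the mean of $(\a-\ahom)\nabla\phi$ is a basic inequality of the coarse-graining theory; see~\cite[Section~2.2]{AKreview}. The field itself is the homogenization commutator of~\cite{DGO,GO}. Lemma~\ref{l.dual} is a one-scale variant of the multiscale Poincar\'e inequality of~\cite{AKM}, and similar duality arguments are used to estimate the homogenization error; see~\cite{AKHC} and~\cite[Proposition~4.3]{Lau}. Lemma~\ref{l.layer} is modeled on~\cite[Section~4.3]{AKM}, and Lemma~\ref{l.base} is a qualitative form of the argument of~\cite{AS} and~\cite[Chapter~2]{AKMbook}. The idea of improving a rate by writing an error as a product of two small factors is present in~\cite{AKM2,AKMbook,AKbook}, where it is carried out with the regularity theory. What appears to be new is Lemma~\ref{l.quad}, in which the glued minimizers supply the second factor, and the resulting recursion~\eqref{e.recE}. We prove everything we use, except for the textbook facts in Section~\ref{ss.notation}.

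\subsection{Assumptions}
Fix $d\geq2$ and $\Lambda\geq1$. Let $\Omega$ be the set of measurable maps $\a$ from $\Rd$ to the symmetric $d\times d$ matrices such that $I\leq\a(x)\leq\Lambda I$. For a Borel set $U\subseteq\Rd$, let $\F(U)$ be the $\sigma$-algebra generated by the integrals $\int_U\a_{ij}\varphi$ with $\varphi\in C_c^\infty(\Rd)$. As in~\cite{AKM}, $\P$ is a probability measure on $(\Omega,\F(\Rd))$, with expectation $\E$, such that:
\begin{enumerate}
\item[(P1)] $\P$ is invariant under translations by elements of $\Zd$;
\item[(P2)] $\F(U)$ and $\F(V)$ are independent whenever $\dist(U,V)\geq1$.
\end{enumerate}

\subsection{Notation}\label{ss.notation}
Constants $C$ may change from line to line and, unless we say otherwise, depend only on $(d,\Lambda)$. Matrices carry the operator norm, and symmetric matrices are ordered as quadratic forms. We write $\ell_p(x):=p\cdot x$ and $\cu_R:=(-\frac R2,\frac R2)^d$. A \emph{cube} is a translate of some $\cu_R$, and a \emph{box} is a product of bounded open intervals. Partitions are finite and understood up to null sets. For a box $U$, we set
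\[
(F)_U:=\fint_U F,\qquad \ip FG_U:=\fint_U F\cdot G,\qquad \|F\|_U:=\ip FF_U^{1/2},
\]
and let $\A(U)$ be the space of weak solutions of~\eqref{e.pde} in $H^1(U)$.

\smallskip

A number is \emph{triadic} if it belongs to $\{1,3,9,\ldots\}$. For triadic $r\leq R$, the family
\[
\cP_r(R):=\{z+\cu_r: z\in r\Zd\cap\cu_R\}
\]
is a partition of $\cu_R$. We write $\Pi_rF$ for the function equal to $(F)_U$ on each $U\in\cP_r(R)$. The map $\Pi_r$ is an orthogonal projection in $L^2(\cu_R)$.

\smallskip

The sub-Gaussian norm of a random variable is
\[
\|Z\|_{\psi_2}:=\inf\{t>0:\E[\exp(|Z|^2/t^2)]\leq2\}.
\]
It is a norm, it is monotone in $|Z|$, and $\E[|Z|^2]^{1/2}\leq\|Z\|_{\psi_2}\leq2\sup|Z|$. Besides the Poincar\'e inequality, we use two classical facts.
\begin{enumerate}
\item[(F1)] \emph{Hoeffding's inequality} \cite[Proposition~2.6.1]{V}. If $Z_1,\ldots,Z_N$ are independent, centered, real random variables, then $\|\sum Z_i\|_{\psi_2}^2\leq C\sum\|Z_i\|_{\psi_2}^2$ with a universal constant $C$.
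\item[(F2)] \emph{The $H^2$ estimate for the Laplacian} \cite[Sections~3.1 and~3.2]{G}. Let $O$ be a bounded convex domain and $g\in L^2(O)$. A weak solution of $-\Delta\zeta=g$ in $O$ with zero Dirichlet data, or with zero Neumann data, belongs to $H^2(O)$ and satisfies $\|\nabla^2\zeta\|_{L^2(O)}\leq\|g\|_{L^2(O)}$.
\end{enumerate}

\subsection{Subadditive quantities and main result}
For a box $U$ and $p,q\in\Rd$, the Dirichlet and Neumann energies are
\begin{align*}
\nu(U,p)&:=\min_{v\in\ell_p+H^1_0(U)}\fint_U\frac12\nabla v\cdot\a\nabla v,\\
\mu(U,q)&:=\min_{u\in H^1(U)}\fint_U\Bigl(\frac12\nabla u\cdot\a\nabla u-q\cdot\nabla u\Bigr).
\end{align*}
Both are $\F(U)$-measurable. The homogenized matrix is the symmetric matrix $\ahom$ given by
\begin{equation}\label{e.ahom}
\frac12p\cdot\ahom p=\lim_{R\to\infty}\E[\nu(\cu_R,p)].
\end{equation}
We use this limit only along triadic $R$, where it exists by monotonicity. The following is~\cite[Theorem~1.1]{AKM}.

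\begin{theorem}\label{t.main}
For each $\alpha<\frac1d$, there is a constant $C(d,\Lambda,\alpha)<\infty$ such that, for every cube $\cu$ with $|\cu|\geq1$, all $p,q\in\Rd\setminus\{0\}$ and all $\lambda\in\R$,
\begin{align*}
\log\E\Bigl[\exp\Bigl(\lambda|p|^{-2}|\cu|^\alpha\bigl|\nu(\cu,p)-\tfrac12p\cdot\ahom p\bigr|\Bigr)\Bigr]&\leq C(1+\lambda^2),\\
\log\E\Bigl[\exp\Bigl(\lambda|q|^{-2}|\cu|^\alpha\bigl|\mu(\cu,q)+\tfrac12q\cdot\ahom^{-1}q\bigr|\Bigr)\Bigr]&\leq C(1+\lambda^2).
\end{align*}
\end{theorem}

In~\cite[Section~6]{AKM}, this theorem is applied to the growth of the correctors. We do not revisit that application.

\subsection{Outline of the paper}
Section~\ref{s.J} collects the elementary properties of the gap $J$ between the two energies. Section~\ref{s.glue} contains the deterministic estimate that replaces the regularity theory. In Section~\ref{s.boot}, we iterate it to obtain the rate in cubes of triadic side length. The passage to arbitrary cubes is made in Section~\ref{s.cubes}.

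\section{Properties of the energy gap \texorpdfstring{$J$}{J}}\label{s.J}

Given a box $U$ and $p,q\in\Rd$, let $v_U$ and $u_U$ be the minimizers for $\nu(U,p)$ and $\mu(U,q)$, and set
\[
w_U:=u_U-v_U,\qquad J(U,p,q):=\nu(U,p)-\mu(U,q)-p\cdot q.
\]
We choose the additive constant in $u_U$ so that $(w_U)_U=0$. Both minimizers belong to $\A(U)$, and
\begin{equation}\label{e.neumann}
\ip{\a\nabla u_U}{\nabla h}_U=\ip q{\nabla h}_U\qquad\text{for all }h\in H^1(U).
\end{equation}
In particular, $\mu(U,q)=-\frac12\ip{\a\nabla u_U}{\nabla u_U}_U$. Since $\nabla v_U$ is linear in $p$ and $\nabla u_U$ is linear in $q$, there are symmetric matrices $A(U)$ and $B(U)$ such that
\[
\nu(U,p)=\tfrac12p\cdot A(U)p,\qquad\mu(U,q)=-\tfrac12q\cdot B(U)q.
\]
The mean gradients and fluxes of the minimizers are
\begin{equation}\label{e.means}
\begin{aligned}
(\nabla v_U)_U&=p,&\qquad(\a\nabla v_U)_U&=A(U)p,\\
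(\a\nabla u_U)_U&=q,&(\nabla u_U)_U&=B(U)q.
\end{aligned}
\end{equation}
The left column follows from the boundary condition for $v_U$ and from~\eqref{e.neumann} with $h$ linear. For the right column, let $v',u'$ be the minimizers for $p',q'$. Polarization gives $p'\cdot A(U)p=\ip{\nabla v'}{\a\nabla v_U}_U=\ip{p'}{\a\nabla v_U}_U$ and $q'\cdot B(U)q=\ip{\a\nabla u'}{\nabla u_U}_U=\ip{q'}{\nabla u_U}_U$.

\smallskip

Both energies are monotone in $\a$. Comparison with the constant fields $I$ and $\Lambda I$ therefore gives
\begin{equation}\label{e.bounds}
I\leq A(U)\leq\Lambda I,\qquad\Lambda^{-1}I\leq B(U)\leq I,\qquad I\leq\ahom\leq\Lambda I.
\end{equation}
If the boxes $U_i$ partition $U$ and $t_i:=|U_i|/|U|$, then
\begin{equation}\label{e.subadd}
A(U)\leq\sum_it_iA(U_i),\qquad B(U)\leq\sum_it_iB(U_i).
\end{equation}
To see this, glue the functions $v_{U_i}$ for the first inequality, and restrict $u_U$ to each $U_i$ for the second.

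\begin{lemma}\label{l.J}
For every box $U$, all $p,q\in\Rd$ and all $\phi\in\A(U)$,
\[
2J(U,p,q)=\ip{\a\nabla w_U}{\nabla w_U}_U\quad\text{and}\quad
\ip{\a\nabla w_U}{\nabla\phi}_U=\ip{q-\a p}{\nabla\phi}_U.
\]
\end{lemma}
\begin{proof}
For the first identity, expand the right side and note that $\ip{\a\nabla u_U}{\nabla v_U}_U=p\cdot q$ by~\eqref{e.neumann}. The second follows from~\eqref{e.neumann} and from $\ip{\nabla v_U-p}{\a\nabla\phi}_U=0$.
\end{proof}

We measure the distance of the two energies from their limits by
\[
X(U):=A(U)-\ahom,\qquad Y(U):=\ahom B(U)\ahom-\ahom,\qquad\delta(U):=|X(U)|\vee|Y(U)|.
\]
Then $\delta(U)\leq C$ by~\eqref{e.bounds}, and for all $p,p'\in\Rd$,
\begin{equation}\label{e.JXY}
2J(U,p,\ahom p')=p\cdot X(U)p+p'\cdot Y(U)p'+(p-p')\cdot\ahom(p-p').
\end{equation}
Since $J\geq0$ by Lemma~\ref{l.J}, the choice $p'=p$ shows that
\begin{equation}\label{e.XY}
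X(U)+Y(U)\geq0\qquad\text{and}\qquad J(U,p,\ahom p)\leq\delta(U)|p|^2.
\end{equation}

\begin{lemma}\label{l.delta}
With $U_i$ and $t_i$ as in~\eqref{e.subadd},
\begin{equation}\label{e.sandwich}
\delta(U)\leq\Bigl|\sum_it_iX(U_i)\Bigr|\vee\Bigl|\sum_it_iY(U_i)\Bigr|\leq\sum_it_i\delta(U_i).
\end{equation}
Moreover, for every $\phi\in\A(U)$,
\begin{equation}\label{e.cg}
\bigl|\bigl((\ahom-\a)\nabla\phi\bigr)_U\bigr|\leq C\delta(U)^{1/2}\|\nabla\phi\|_U.
\end{equation}
\end{lemma}
\begin{proof}
Let $m$ be the middle term of~\eqref{e.sandwich}. By~\eqref{e.subadd}, both $X(U)$ and $Y(U)$ are at most $mI$. Their sum is nonnegative, so both are at least $-mI$. This proves the first inequality in~\eqref{e.sandwich}, and the second is the triangle inequality.

Next, take $|p|=1$ and $q=\ahom p$. By Lemma~\ref{l.J} and~\eqref{e.XY},
\[
p\cdot\bigl((\ahom-\a)\nabla\phi\bigr)_U=\ip{\a\nabla w_U}{\nabla\phi}_U\leq(2\Lambda\delta(U))^{1/2}\|\nabla\phi\|_U.\qedhere
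\]
\end{proof}

The following conventions hold until the end of Section~\ref{s.boot}. Once $p$, $q$ and a triadic $R$ have been fixed, \emph{we omit the subscript $U$ when $U=\cu_R$}. This applies to $u$, $v$, $w$, $\ip\cdot\cdot$ and $\|\cdot\|$. For triadic $r\leq R$, we define a vector field $W_r$ on $\cu_R$ and a number $\Jbar(r)$ by
\[
W_r:=\nabla w_U\ \text{ in each }U\in\cP_r(R),\qquad\Jbar(r):=\E[J(\cu_r,p,q)].
\]
Lemma~\ref{l.J}, applied with $\phi=w$ in each subcube and in $\cu_R$, gives
\begin{equation}\label{e.proj}
\ip{\a W_r}{\nabla w}=\ip{q-\a p}{\nabla w}=\ip{\a\nabla w}{\nabla w}=2J(\cu_R,p,q).
\end{equation}
By the same lemma and (P1), $\E[\ip{\a W_r}{W_r}_U]=2\Jbar(r)$ for every $U\in\cP_r(R)$. Using $\a\geq I$ and expanding the square with~\eqref{e.proj}, we obtain
\begin{equation}\label{e.W}
\E\bigl[\|W_r\|^2\bigr]\leq2\Jbar(r),\qquad
\E\bigl[\|W_r-\nabla w\|^2\bigr]\leq2\bigl(\Jbar(r)-\Jbar(R)\bigr).
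\end{equation}

\section{Comparison with glued minimizers}\label{s.glue}

In this section, $r\leq R$ are triadic and $\a\in\Omega$ is fixed. The next lemma is the main step of the paper. Its point is that $\delta$ appears to the first power, whereas the Poincar\'e inequality alone would give $\delta^{1/2}$.

\begin{lemma}\label{l.quad}
If $|p|=1$ and $q=\ahom p$, then
\[
\|w\|\leq Cr\|W_r\|+CR\max_{U\in\cP_r(R)}\delta(U).
\]
\end{lemma}

We first prove an estimate for the constant-coefficient equation.

\begin{lemma}\label{l.dual}
Let $H$ be either $H^1_0(\cu_R)$ or $H^1(\cu_R)$. Suppose that $\phi\in H$ and $F\in L^2(\cu_R;\Rd)$ satisfy $\ip{\ahom\nabla\phi}{\nabla h}=\ip F{\nabla h}$ for all $h\in H$. Then
\[
\|\phi-(\phi)_{\cu_R}\|\leq Cr\|F\|+CR\|\Pi_rF\|.
\]
\end{lemma}
\begin{proof}
Set $g:=\phi-(\phi)_{\cu_R}$. Since $g$ has mean zero, for either choice of $H$ there is $\zeta\in H$ with $\ip{\ahom\nabla\zeta}{\nabla h}=\ip gh$ for all $h\in H$. Taking $h=\zeta$ and using the Poincar\'e inequality, we get $\|\nabla\zeta\|\leq CR\|g\|$. The substitution $x=\ahom^{1/2}y$ turns the equation for $\zeta$ into a Poisson equation in a convex domain, so (F2) gives $\|\nabla^2\zeta\|\leq C\|g\|$. The Poincar\'e inequality in each subcube then yields $\|\nabla\zeta-\Pi_r\nabla\zeta\|\leq Cr\|g\|$. Hence
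\begin{align*}
\|g\|^2=\ip g\phi=\ip{\ahom\nabla\zeta}{\nabla\phi}=\ip F{\nabla\zeta}
&=\ip F{\nabla\zeta-\Pi_r\nabla\zeta}+\ip{\Pi_rF}{\nabla\zeta}\\
&\leq C\bigl(r\|F\|+R\|\Pi_rF\|\bigr)\|g\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.quad}]
Set $D:=\max_{U\in\cP_r(R)}\delta(U)$, and let $V\in\ell_p+H^1_0(\cu_R)$ be the function equal to $v_U$ in each $U\in\cP_r(R)$. We treat together the two cases
\[
(\phi,H)=\bigl(u-V,\,H^1(\cu_R)\bigr)\qquad\text{and}\qquad(\phi,H)=\bigl(v-V,\,H^1_0(\cu_R)\bigr).
\]
In both, $\phi\in H$, and $\phi$ solves~\eqref{e.pde} in each $U\in\cP_r(R)$.

\smallskip

\noindent\emph{Step 1.} The energy estimate. Summing~\eqref{e.neumann} over the subcubes gives
\[
\ip{\a W_r}{\nabla h}=\ip{q-\a\nabla V}{\nabla h}\qquad\text{for all }h\in H^1(\cu_R).
\]
On the right, we may replace $q$ by $\a\nabla u$, by~\eqref{e.neumann} in $\cu_R$. If $h\in H^1_0(\cu_R)$, we may also replace it by $\a\nabla v$, since $\ip q{\nabla h}=0=\ip{\a\nabla v}{\nabla h}$. Thus, in both cases,
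\begin{equation}\label{e.phi}
\ip{\a\nabla\phi}{\nabla h}=\ip{\a W_r}{\nabla h}\qquad\text{for all }h\in H.
\end{equation}
Taking $h=\phi$, and then using Lemma~\ref{l.J} and~\eqref{e.XY}, we find that
\begin{equation}\label{e.energy}
\|\nabla\phi\|\leq C\|W_r\|\leq CD^{1/2}.
\end{equation}

\smallskip

\noindent\emph{Step 2.} The homogenized equation for $\phi$. By~\eqref{e.phi}, the hypothesis of Lemma~\ref{l.dual} holds with
\[
F:=\a W_r+(\ahom-\a)\nabla\phi,
\]
and $\|F\|\leq C\|W_r\|$ by~\eqref{e.energy}. In each subcube $U$, we have $(\a W_r)_U=q-A(U)p=-X(U)p$ by~\eqref{e.means}. Hence $|(F)_U|\leq D+CD^{1/2}\|\nabla\phi\|_U$ by~\eqref{e.cg}. We square, average over $U$ and use~\eqref{e.energy} to get
\[
\|\Pi_rF\|\leq D+CD^{1/2}\|\nabla\phi\|\leq CD.
\]
Lemma~\ref{l.dual} now gives $\|\phi-(\phi)_{\cu_R}\|\leq Cr\|W_r\|+CRD$. The function $w$ has mean zero and is the difference of the two functions $\phi$, so the lemma follows.
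\end{proof}

\section{The bootstrap argument}\label{s.boot}

Let $e_1,\ldots,e_d$ be the standard basis of $\Rd$. For triadic $r$, we define the expected gap and the size of the error by
\[
\cE(r):=\sum_{i=1}^d\E[J(\cu_r,e_i,\ahom e_i)]=\frac12\tr\E[X(\cu_r)+Y(\cu_r)],\qquad
\Theta(r):=\|\delta(\cu_r)\|_{\psi_2}.
\]
Our goal in this section is the following estimate.

\begin{proposition}\label{p.rate}
For each $\beta\in(0,1)$, there is $C(d,\Lambda,\beta)<\infty$ such that $\Theta(R)\leq CR^{-\beta}$ for every triadic $R$.
\end{proposition}

By~\eqref{e.subadd} and (P1), the matrices $\E[X(\cu_r)]$ and $\E[Y(\cu_r)]$ are nonincreasing along triadic $r$. The first tends to zero by~\eqref{e.ahom}, so the second has a nonnegative limit by~\eqref{e.XY}. Thus, for triadic $r\leq R$,
\begin{equation}\label{e.mono}
0\leq\E[X(\cu_R)]\leq\E[X(\cu_r)],\qquad0\leq\E[Y(\cu_R)]\leq\E[Y(\cu_r)].
\end{equation}
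In particular, $\cE$ is nonincreasing. So is $\Theta$, by~\eqref{e.sandwich} and (P1). Both are bounded by $C$.

\subsection{Plan of the argument}
We will show that, for all triadic $r$ and $L$,
\begin{align}
\cE(L^3r)&\leq CL^{-1}\cE(L^2r)+CL^{-3}\cE(r)+CL^{3d+3}\Theta(r)^2,\label{e.recE}\\
\Theta(Lr)&\leq C\cE(r)+CL^{-d/2}\Theta(r).\label{e.recT}
\end{align}
The constants do not depend on $L$. We then check that $\cE$ and $\Theta$ tend to zero. For a fixed large $L$, the quadratic term is therefore eventually negligible, and what remains is a linear recursion that gains a factor $C/L$ each time the scale is multiplied by $L$.

\subsection{Estimate of the boundary layer}

\begin{lemma}\label{l.layer}
For all $p,q\in\Rd$ and all triadic $l\leq R$,
\[
\Jbar(R)\leq C\frac lR\,\Jbar(l)+C\frac R{l^3}\,\E\bigl[\|w\|^2\bigr].
\]
\end{lemma}
\begin{proof}
Let $\eta(x):=\min\{1,l^{-1}\dist(x,\partial\cu_R)\}$. Testing the equation for $w$ with $\eta^2w\in H^1_0(\cu_R)$ gives Caccioppoli's inequality $\|\eta\nabla w\|\leq Cl^{-1}\|w\|$. By~\eqref{e.proj} and Young's inequality,
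\begin{align*}
2J(\cu_R,p,q)&=\ip{(1-\eta)\a W_l}{\nabla w}+\ip{\a W_l}{\eta\nabla w}\\
&\leq J(\cu_R,p,q)+C\|(1-\eta)W_l\|^2+C\frac lR\|W_l\|^2+C\frac R{l^3}\|w\|^2.
\end{align*}
The function $1-\eta$ vanishes outside the cubes of $\cP_l(R)$ that touch $\partial\cu_R$, and these make up a fraction at most $2dl/R$ of the partition. Each has $\E[\|W_l\|_U^2]\leq2\Jbar(l)$, so $\E[\|(1-\eta)W_l\|^2]\leq C(l/R)\Jbar(l)$. Taking expectations and using~\eqref{e.W} completes the proof.
\end{proof}

\begin{proof}[Proof of~\eqref{e.recE}]
Take $R=L^3r$, $l=L^2r$, $p=e_i$ and $q=\ahom e_i$. We square the estimate of Lemma~\ref{l.quad} and bound the maximum of $\delta(U)^2$ by the sum over the $L^{3d}$ subcubes. By~\eqref{e.W} and (P1),
\[
\E\bigl[\|w\|^2\bigr]\leq Cr^2\Jbar(r)+Cr^2L^{3d+6}\Theta(r)^2.
\]
Insert this in Lemma~\ref{l.layer}, note that $R/l^3=L^{-3}r^{-2}$, and sum over $i$.
\end{proof}

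\subsection{Control of the fluctuations by independence}

\begin{lemma}\label{l.fluc}
Let $Z$ be either $X$ or $Y$. For all triadic $r$ and $L$,
\[
\biggl\|L^{-d}\sum_{U\in\cP_r(Lr)}\bigl(Z(U)-\E[Z(\cu_r)]\bigr)\biggr\|_{\psi_2}\leq CL^{-d/2}\Theta(r).
\]
\end{lemma}
\begin{proof}
By (P1), each entry of each summand is centered and has sub-Gaussian norm at most $3\Theta(r)$. Sort the cubes $z+\cu_r$ into $2^d$ classes according to the value of $z/r$ modulo $2\Zd$. Each cube is at distance at least $r\geq1$ from the union of the other cubes of its class. By (P2), the summands within a class are therefore mutually independent. Apply (F1) to each entry and each class, and add the results.
\end{proof}

\begin{proof}[Proof of~\eqref{e.recT}]
The matrices $\E[X(\cu_r)]$ and $\E[Y(\cu_r)]$ are nonnegative by~\eqref{e.mono}, so their norms are at most $2\cE(r)$. Combine this with Lemma~\ref{l.fluc} and the first inequality of~\eqref{e.sandwich} for the partition $\cP_r(Lr)$.
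\end{proof}

\subsection{The base case}
To start the iteration, we need only convergence without a rate, provided that it is uniform in $\P$.

\begin{lemma}\label{l.base}
For each $\varepsilon>0$, there is $R_0(d,\Lambda,\varepsilon)<\infty$ such that $\cE(R)+\Theta(R)\leq\varepsilon$ for every triadic $R\geq R_0$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We show that, for all triadic $r$ and $M$,
\begin{equation}\label{e.tau}
\cE(M^4r)\leq CM^{-1}+CM^3\tau,\qquad\text{where }\tau:=\cE(r)-\cE(M^4r).
\end{equation}
Set $s:=M^2r$, $l:=M^3r$ and $R:=M^4r$. Fix $q$ with $|q|\leq1$, and put
\[
p:=\E[B(\cu_r)]q,\qquad p':=\ahom^{-1}q.
\]
Then $|p|,|p'|\leq1$, so~\eqref{e.JXY} and~\eqref{e.mono} give $\Jbar(r)-\Jbar(R)\leq\tau$. By~\eqref{e.means} and the choice of $p$, for every $U\in\cP_r(R)$,
\[
(W_r)_U=B(U)q-p=\ahom^{-1}\bigl(Y(U)-\E[Y(\cu_r)]\bigr)p'.
\]
Lemma~\ref{l.fluc} with $L=M^2$, together with (P1), thus gives $\E[\|\Pi_sW_r\|^2]\leq CM^{-2d}$. Using~\eqref{e.W} and $d\geq2$, we deduce that
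\[
\E\bigl[\|\Pi_s\nabla w\|^2\bigr]\leq2\E\bigl[\|\Pi_sW_r\|^2\bigr]+2\E\bigl[\|W_r-\nabla w\|^2\bigr]\leq CM^{-4}+C\tau.
\]
We now apply Lemma~\ref{l.dual} on the scale $s$, with $H=H^1(\cu_R)$, $\phi=w$ and $F=\ahom\nabla w$. Since $\|\nabla w\|^2\leq2J(\cu_R,p,q)\leq C$, this yields
\[
\E\bigl[\|w\|^2\bigr]\leq CR^2(M^{-4}+\tau).
\]
Lemma~\ref{l.layer} then gives $\Jbar(R)\leq CM^{-1}+CM^3\tau$. By~\eqref{e.JXY} and~\eqref{e.mono}, the same bound holds for each of $p\cdot\E[X(\cu_R)]p$ and $p'\cdot\E[Y(\cu_R)]p'$. As $q$ ranges over the unit ball, each of $p$ and $p'$ covers the ball of radius $\Lambda^{-1}$, by~\eqref{e.bounds}. This proves~\eqref{e.tau}.

\smallskip

\noindent\emph{Step 2.} We conclude by the pigeonhole principle. Since $0\leq\cE\leq C$, one of the scales $r=M^{4j}$ with $0\leq j<M^4$ has $\tau\leq CM^{-4}$. By~\eqref{e.tau} and monotonicity, $\cE(r_*)\leq CM^{-1}$ for $r_*:=M^{4M^4}$. By~\eqref{e.recT}, also $\Theta(Mr_*)\leq CM^{-1}$. It remains to take $M$ large and $R_0:=Mr_*$.
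\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition~\ref{p.rate}]
For a triadic $L\geq3$, set $x_n:=\cE(L^n)+L^{-1}\Theta(L^n)$. Since $d\geq2$, inequality~\eqref{e.recT} gives $\Theta(L^{n+3})\leq Cx_{n+2}$. Together with~\eqref{e.recE}, this yields a constant $C_0(d,\Lambda)$ such that, for all $n\geq0$,
\[
x_{n+3}\leq C_0\bigl(L^{-1}x_{n+2}+L^{-3}x_n+L^{3d+5}x_n^2\bigr).
\]
Fix $L=L(d,\Lambda,\beta)$ so large that $3C_0L^{\beta-1}\leq1$. By Lemma~\ref{l.base}, there is $n_0(d,\Lambda,\beta)$ such that $x_n\leq L^{-3d-8}$ for all $n\geq n_0$. For such $n$, the numbers $y_n:=L^{\beta n}x_n$ satisfy
\[
y_{n+3}\leq C_0L^{\beta-1}y_{n+2}+2C_0L^{3(\beta-1)}y_n\leq\max\{y_{n+2},y_n\}.
\]
Hence $\sup_ny_n=\max_{n\leq n_0+2}y_n\leq C(d,\Lambda,\beta)$. This proves the proposition for $R=L^n$. The other triadic values of $R$ follow because $\Theta$ is nonincreasing.
\end{proof}

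\section{Extension to arbitrary cubes by subadditivity}\label{s.cubes}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Set $\beta:=\max\{d\alpha,\frac12\}<1$, and allow constants to depend on $\alpha$ as well. Let $\cu$ be a cube with any center and any side length $R\geq1$.

\smallskip

\noindent\emph{Step 1.} We estimate $\delta(\cu)$. Call $z+\cu_r$ a \emph{grid cube} if $r$ is triadic and $z\in r\Zd$. Any two grid cubes are nested or disjoint. We may therefore partition $\cu$ into the maximal grid cubes that it contains, together with leftover boxes of the form $\cu\cap(z+\cu_1)$, where $z\in\Zd$ and $z+\cu_1\not\subseteq\cu$.

A maximal grid cube of side $r$ lies within distance $3\sqrt d\,r$ of $\partial\cu$, because its parent is not contained in $\cu$. The maximal cubes of side $r$ thus fill a fraction at most $Cr/R$ of $\cu$. Likewise, the leftover boxes fill a fraction at most $C/R$, and $\delta\leq C$ for each of them. By~\eqref{e.sandwich}, (P1) and Proposition~\ref{p.rate},
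\[
\|\delta(\cu)\|_{\psi_2}\leq\frac CR+C\sum_{\substack{r\text{ triadic}\\ r\leq R}}\frac rR\,r^{-\beta}\leq CR^{-\beta}\leq C|\cu|^{-\alpha}.
\]

\smallskip

\noindent\emph{Step 2.} We pass to exponential moments. By the definitions of $X$ and $Y$,
\begin{align*}
\bigl|\nu(\cu,p)-\tfrac12p\cdot\ahom p\bigr|&=\tfrac12|p\cdot X(\cu)p|\leq\delta(\cu)|p|^2,\\
\bigl|\mu(\cu,q)+\tfrac12q\cdot\ahom^{-1}q\bigr|&=\tfrac12|\ahom^{-1}q\cdot Y(\cu)\ahom^{-1}q|\leq\delta(\cu)|q|^2.
\end{align*}
By Step~1, each of the two exponents in the theorem has the form $\lambda Z$ with $\|Z\|_{\psi_2}\leq K$, for a constant $K(d,\Lambda,\alpha)$. Since $\lambda Z\leq\frac14K^2\lambda^2+Z^2/K^2$, we conclude that, for every $\lambda\in\R$,
\[
\log\E[\exp(\lambda Z)]\leq\tfrac14K^2\lambda^2+\log2.\qedhere
\]
\end{proof}

\end{document}
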